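# Homogeneous CR-manifolds modelled on the boundary of a symmetric domain: The global classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R$ be the smooth boundary part of an irreducible bounded symmetric domain of rank at least 2. We classify, up to global CR-equivalence, all homogeneous CR-manifolds that are locally equivalent to $\mathcal R$. For each of them we find the automorphism group and the maximal sets on which all continuous CR-functions are constant. For the 3-dimensional Lie ball the local model is the tube over the future light cone, and the result completes the global classification of homogeneous 2-nondegenerate CR-manifolds of dimension 5.

## 1. Introduction

A homogeneous CR-manifold is in general not determined by its local structure. For the sphere in $\mathbb C^{n+1}$ the possible global forms were classified by Burns and Shnider [5]. The basic Levi degenerate counterpart of the sphere is the tube $\mathcal T\subset\mathbb C^3$ over the future light cone, a dense domain in the smooth boundary part of the 3-dimensional Lie ball.

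Fels and Kaup [6] constructed many homogeneous CR-manifolds locally equivalent to $\mathcal T$ and studied their automorphisms and global CR-functions. They reduced the classification of the simply connected ones to a question about domains in $\mathbb P_3(\mathbb R)$, which they left open. In [7] they classified the homogeneous 2-nondegenerate CR-manifolds of dimension 5 locally, and showed that every local type other than $\mathcal T$ has exactly one homogeneous global form. To our knowledge the global problem for $\mathcal T$ has remained unsolved.

We solve it here for the smooth boundary part $\mathcal R$ of every irreducible bounded symmetric domain $\mathcal D$ of rank at least 2, the two exceptional domains included. Rank one is the case of the sphere. The answer has the following form.

*Up to CR-equivalence there are only finitely many homogeneous domains $\mathcal U\subset\mathcal R$, and they can be listed. To each belong explicit abelian groups $\Lambda\subset\Delta$ of automorphisms of the universal covering $\tilde{\mathcal U}$. The homogeneous CR-manifolds locally equivalent to $\mathcal R$ are exactly the quotients $\tilde{\mathcal U}/\Gamma$ by discrete subgroups $\Gamma\subset\Delta$. The maximal subsets of such a quotient that continuous CR-functions cannot separate are the $\Lambda$-orbits.*

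The sections have the following content.

Section 2 collects the facts on bounded symmetric domains that we need.

In Section 3 we list the domains $\mathcal U$, show that they are homogeneous and pairwise inequivalent, and compute their automorphism groups.

In Section 4 we prove that the list is complete. The starting point is that a group with an open orbit in $\mathcal R$ acts on $\mathcal D$ with cohomogeneity at most one. For reductive groups we then use the theorem of Berndt and Tamaru [2] on totally geodesic singular orbits. For the other groups our case distinction follows their "canonical extension" and "nilpotent construction" [3]. Cohomogeneity one actions have been classified up to orbit equivalence by Sanmartín-López and Solonenko [14], who use related root space arguments. Since groups with the same orbits in $\mathcal D$ can have different open orbits in $\mathcal R$, we treat the nonreductive groups directly.

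Section 5 passes to coverings and quotients and contains the classification, Theorem 5.3.

Section 6 deals with global CR-functions, see Theorem 6.1. In contrast to the coverings of $\mathcal T$, certain nontrivial coverings turn out to be separated by their CR-functions.

In Section 7 we write out the result in dimension 5, where there are six domains.

## 2. Preliminaries

CR-manifolds are connected and real-analytic, and CR-equivalences are real-analytic. *Homogeneous* means that a connected Lie group acts transitively by CR-automorphisms. Our general references are [1] for CR-manifolds and [15], [16] for symmetric domains.

**The boundary.** Throughout, $\mathcal D$ is an irreducible bounded symmetric domain of rank $r\ge2$ in its convex circular realization, and $\mathcal R$ is the smooth part of $\partial\mathcal D$. Put $G=\operatorname{Aut}(\mathcal D)^0$. Let $K$ be the isotropy group at $0$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$. Orthogonality in $\mathfrak g$ refers to $-B(\xi,\theta\eta)$, where $B$ is the Killing form.

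For a maximal abelian $\mathfrak a\subset\mathfrak p$ the roots are $\pm\varepsilon_i\pm\varepsilon_j$, $\pm2\varepsilon_i$, $\pm\varepsilon_i$, with root spaces $\mathfrak g^\alpha$ of dimension $a$, $1$, $2b$ respectively. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$, together with $\alpha_r=2\varepsilon_r$ if $b=0$ and $\alpha_r=\varepsilon_r$ otherwise. Every $\mathcal D$ occurs exactly once in the following table.

| type | $\mathfrak g$ | $r$ | $a$ | $b$ |
|---|---|---|---|---|
| I$_{p,q}$, $2\le p\le q$, $q\ge3$ | $\mathfrak{su}(p,q)$ | $p$ | 2 | $q-p$ |
| II$_n$, $n\ge5$ | $\mathfrak{so}^*(2n)$ | $[n/2]$ | 4 | $2(n-2r)$ |
| III$_n$, $n\ge3$ | $\mathfrak{sp}(n,\mathbb R)$ | $n$ | 1 | 0 |
| IV$_n$, $n\ge3$ | $\mathfrak{so}(2,n)$ | 2 | $n-2$ | 0 |
| V | $\mathfrak e_{6(-14)}$ | 2 | 6 | 4 |
| VI | $\mathfrak e_{7(-25)}$ | 3 | 8 | 0 |

We use the following theorem of Mok and Ng [10]. For tube type it is due to Kaup and Zaitsev [8].

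**2.1 Theorem.** *Every CR-equivalence between domains in $\mathcal R$ is the restriction of a unique element of $\operatorname{Aut}(\mathcal D)$.*

In [10] this is stated for local biholomorphisms preserving $\mathcal D$ and $\partial\mathcal D$. A CR-equivalence extends to such a map, because the Levi form of $\mathcal R$ is semidefinite and nonzero.

The holomorphic arc components of $\mathcal R$ are the fibres of an equivariant bundle $\Xi:\mathcal R\to X$, where $X\subset\mathbb P(\mathfrak g)$ is the $G$-orbit of $x_0=\mathfrak g^{-2\varepsilon_1}$. Let $G'\subset G$ be generated by the root spaces whose roots do not involve $\varepsilon_1$. The fibre over $x_0$ is the symmetric space of $G'$, and the connected stabilizer of $x_0$ acts on it through its factor $G'$.

For types I, II, III the space $X$ consists of the isotropic lines $x$ in $\mathbb C^{p,q}$, in skew-hermitian $\mathbb H^n$, and in symplectic $\mathbb R^{2n}$ respectively. The fibre is the symmetric space of the isometry group of $x^\perp/x$. For type IV, $X$ consists of the isotropic planes $x\subset\mathbb R^{2,n}$, and the fibre is the symmetric space of $\mathrm{SL}(x)$.

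For $W\subset X$ put $\mathcal U(W)=\Xi^{-1}(W)$. An open orbit of a group of isometries of a connected Riemannian manifold is also closed. Hence, as observed in [6] for IV$_3$, the open orbits in $\mathcal R$ of a connected Lie subgroup $H\subset G$ are exactly the sets $\mathcal U(W)$, where $W=Hx$ is open and the stabilizer $H_x$ is transitive on $\Xi^{-1}(x)$. The last condition holds in particular if the group induced by $H_x$ contains an *Iwasawa group*, that is, the factor $AN$ of an Iwasawa decomposition.

**Maximal parabolic subgroups.** For $1\le k\le r$ define $\zeta_k\in\mathfrak a$ by $\varepsilon_i(\zeta_k)=1$ for $i\le k$ and $\varepsilon_i(\zeta_k)=0$ for $i>k$. Then $\operatorname{ad}\zeta_k$ gives a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Put $\mathfrak n_k=\mathfrak g_1\oplus\mathfrak g_2$ and $N_k=\exp\mathfrak n_k$. Let $Q_k$ be the normalizer of $\mathfrak n_k$ in $\operatorname{Aut}(\mathcal D)$. Its Lie algebra is the maximal parabolic subalgebra
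$$\mathfrak q_k=\mathfrak s_k\oplus\mathfrak c_k\oplus\mathfrak n_k .$$
Here $\mathfrak s_k$ is generated by the $\mathfrak g^{\varepsilon_i-\varepsilon_j}$ with $i\ne j$ and $i,j\le k$, and $\mathfrak c_k$ is its centralizer in $\mathfrak g_0$. We have $\mathfrak s_1=0$, $\mathfrak s_2=\mathfrak{so}(1,a+1)$ and $\mathfrak s_k=\mathfrak{sl}(k,\mathbb K)$ for $k\ge3$, where $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ has dimension $a$. Let $S_k$ be the corresponding connected group.

The centre $V_k=\mathfrak g_2$ of $\mathfrak n_k$ is an irreducible $\mathfrak s_k$-module: it is $\mathbb R$ for $k=1$, $\mathbb R^{1,a+1}$ for $k=2$, and the space of hermitian $k\times k$-matrices over $\mathbb K$ for $k\ge3$. Let $\Omega_k\subset V_k$ be its positive cone.

The orbit $P_k=S_kx_0$ is a point for $k=1$, the sphere $S^a$ for $k=2$, and $\mathbb P_{k-1}(\mathbb K)$ for $k\ge3$. The algebra $\mathfrak c_k$ acts trivially on it. The set $X_k=N_kP_k$ is the open dense $Q_k$-orbit in $X$. Taking the $\mathfrak g_{-2}$-component defines an equivariant bundle
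$$\pi_k:X_k\to P_k ,$$
whose fibres are the $N_k$-orbits and are contractible. In particular $X_1\cong N_1$ is the big Bruhat cell. Its complement has codimension $a$.

A partial Cayley transformation realizes $\mathcal D$ as a Siegel domain
$$\{(z,w,t):\operatorname{Re}z-L_t(w,w)\in\Omega_k\},\qquad z\in V_k\oplus iV_k,\tag{2.2}$$
where $L_t$ is real bilinear and $\exp V_k$ acts by the imaginary translations in $z$. Replacing $\Omega_k$ by the smooth part of $\partial\Omega_k$ gives $\mathcal U(X_k)$. The map $\pi_k\circ\Xi$ then becomes the supporting hyperplane of $\Omega_k$ at $\operatorname{Re}z-L_t(w,w)$. For matrices this hyperplane is given by the kernel.

## 3. The homogeneous domains

In this section we define three types of domains $W\subset X$. We show that the corresponding $\mathcal U(W)$ are homogeneous and determine their automorphisms.

**Type A.** $W$ is one of $X_1,\dots,X_r,X$.

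**Type B.** $W=\pi_k^{-1}(Y)$, where $Y\subset P_k$ is one of the following.

- (B1) $k=2$, and $Y$ is a component of $S^a\setminus S^j$ for a round subsphere $S^j$, $0\le j<a$ (compare [9]).
- (B2) $3\le k\le r$, and $Y=\mathbb K^{k-1}\setminus\{0\}$ is the complement of a hyperplane and a point outside it.
- (B3) $k=3\le r$, $a\ge2$, and $Y=\mathbb P_2(\mathbb K)\setminus\mathbb P_2(\mathbb K')$, where $\mathbb K'\subset\mathbb K$ is a subalgebra of dimension $a/2$.

For given $k$ and $j$, each of these is unique up to $S_k$. The stabilizer $\mathfrak s_Y$ of $Y$ in $\mathfrak s_k$ is the fixed algebra of a nontrivial involution. It is $\mathfrak{so}(1,j+1)\oplus\mathfrak{so}(a-j)$ in (B1), a Levi subalgebra in (B2), and $\mathfrak{sl}(3,\mathbb K')$ plus a compact ideal in (B3). Let $S_Y$ be the corresponding connected group.

**Type C.** $W=X\setminus X^\sigma$, where $X^\sigma$ is the fixed point set of one of the following involutions $\sigma\in\operatorname{Aut}(\mathcal D)$. The table also gives the eigenspaces $\mathfrak g^{\pm\sigma}$.

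| | $\mathcal D$ | $\sigma$ is induced by | $X^\sigma$ | $\mathfrak g^\sigma$ | $\mathfrak g^{-\sigma}$ |
|---|---|---|---|---|---|
| C1 | I$_{p,q}$ | reflection in a nonisotropic vector $e$ | lines in $e^\perp$ | $\mathfrak u(p,q-1)$ or $\mathfrak u(p-1,q)$ | $e^\perp$ |
| C2 | II$_n$ | reflection in a nonisotropic vector $e$ | lines in $e^\perp$ | $\mathfrak{so}^*(2n-2)\oplus\mathfrak u(1)$ | $e^\perp$ |
| C3 | IV$_{2m}$ | an orthogonal complex structure | complex lines | $\mathfrak u(1,m)$ | $\bigwedge^2\mathbb C^{1,m}$ |
| C4 | I$_{3,3}$ | conjugation of $\mathbb C^6$ | real lines | $\mathfrak{sp}(3,\mathbb R)$ | $\bigwedge^2_0\mathbb R^6$ |
| C5 | III$_n$ | reflection in a symplectic plane $\Pi$ | lines in $\Pi$ or $\Pi^\perp$ | $\mathfrak{sp}(n-1,\mathbb R)\oplus\mathfrak{sp}(1,\mathbb R)$ | $\Pi^\perp\otimes\Pi$ |
| C6 | IV$_n$ | reflection in $e$ with $e^\perp\cong\mathbb R^{2,n-1}$ | planes in $e^\perp$ | $\mathfrak{so}(2,n-1)$ | $e^\perp$ |

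In (C4) the hermitian form is $i\omega(u,\bar v)$, where $\omega$ is the symplectic form of $\mathbb R^6$. Each row is one conjugacy class in $\operatorname{Aut}(\mathcal D)$, except that (C1) consists of two classes if $p\ne q$. In all cases $\mathfrak g^{-\sigma}$ is an irreducible real $\mathfrak g^\sigma$-module. The set $X^\sigma$ has codimension at least 2, so $W$ is connected.

We count two further domains as being of type C. Let $y\in X$ be the fixed point of $Q_1$. Then $X\setminus X_1$ consists of the lines orthogonal to $y$ for type III, and of the planes meeting $y$ for type IV.

- (C5′) $W=X_1\setminus X^\sigma$, with $\sigma$ as in (C5) and $y\subset\Pi$.
- (C6′) $W=X_1\setminus X^\sigma$, with $\sigma$ as in (C6) and $y\subset e^\perp$.

In these two cases we may assume that $\sigma$ commutes with $\theta$ and fixes $\mathfrak a$ pointwise. The Heisenberg algebra $\mathfrak n_1$ has $\mathfrak g_1=\mathbb R^{2n-2}$, respectively $\mathfrak g_1=\mathbb R^2\otimes\mathbb R^{n-2}$. The $(-1)$-eigenspace of $\sigma$ in $\mathfrak n_1$ is $\mathfrak v=\mathbb R^{2n-2}$, respectively $\mathfrak v=\mathbb R^2\otimes e$. The fixed group $N_1^\sigma$ is normal in $N_1$, and $W$ is the preimage of $\mathfrak v\setminus\{0\}$ under $X_1\to X_1/N_1^\sigma\cong\mathfrak v$.

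We call the $\mathcal U(W)$ with $W$ of type A, B or C the *listed domains*. There are, for instance, $2n+2$ of them for III$_n$, $n+3$ or $n+4$ for IV$_n$ with $n$ odd or even, 9 for V and 14 for VI.

**3.1 Proposition.** *Every listed domain is homogeneous. In the cases (C1)–(C6) the connected group with Lie algebra $[\mathfrak g^\sigma,\mathfrak g^\sigma]$ is transitive on $W$.*

*Proof.* For type A note that $Q_k$ contains an Iwasawa group of $G'$.

*Type B.* Suppose first that $S_Y$ is transitive on $Y$, and arrange $x_0\in Y$. The connected group $H$ with Lie algebra $\mathfrak s_Y\oplus\mathfrak c_k\oplus\mathfrak n_k$ is then transitive on $W$. Its stabilizer at $x_0$ acts on the fibre through the maximal parabolic subgroup of $G'$ belonging to $\alpha_k$. The image contains the unipotent radical, the split centre and all noncompact simple factors of this subgroup, except possibly the factor $\mathfrak{sl}(k-1,\mathbb K)$ that occurs for $k\ge3$. That factor acts on the pencil of lines through $x_0$ in $P_k$.

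By the horospherical decomposition it therefore suffices to check two things: $S_Y$ is transitive on $Y$, and for $k\ge3$ its stabilizer induces on the pencil a group containing an Iwasawa group.

For (B1) this is clear. For (B2) the group $\mathbb R^+\cdot\mathrm{SL}(k-1,\mathbb K)$ is transitive on $Y$. The pencil is the hyperplane at infinity. On it the stabilizer of $v\in Y$ induces the stabilizer of the ray $\mathbb R^+v$ in $\mathrm{SL}(k-1,\mathbb K)$, which contains an Iwasawa group.

For (B3) the subplane is the fixed point set of an involutive collineation $\tau$. Every $x\in Y$ lies on a line of the subplane, namely the one joining $x$ and $\tau x$. Using $\mathrm{SL}(3,\mathbb K')$ we make this the line at infinity of $\mathbb K^2$, so that $x$ becomes a slope $s\in\mathbb K\setminus\mathbb K'$. Collineations preserving the subplane induce the maps $s\mapsto ts+c$ with $t>0$, $c\in\mathbb K'$, and all automorphisms of $\mathbb K$ over $\mathbb K'$. Together these are transitive on $\mathbb K\setminus\mathbb K'$. Since $Y$ is connected, $S_Y$ is transitive on $Y$.

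The affine lines through $x$ are $\eta=s\xi+c$ with $c\in\mathbb K=\mathbb K'+s\mathbb K'$. So the translations and real dilations of $\mathbb K'^2$ induce all maps $c\mapsto tc+c'$ with $t>0$, $c'\in\mathbb K$. These form an Iwasawa group.

*(C1), (C2).* The points of $W$ are the lines spanned by $e+u$ with $u\in e^\perp$ and $\langle u,u\rangle=-\langle e,e\rangle$. By Witt's theorem the (special) unitary group of $e^\perp$ is transitive on these $u$. The stabilizer of such a line $x$ contains the (special) unitary group of $\langle e,u\rangle^\perp\cong x^\perp/x$.

*(C3).* Let $h$ be the hermitian form of $\mathbb C^{1,m}$. A plane $x\in W$ has a basis $u,v$ with $h(u,u)=h(v,v)=0$ and $h(u,v)=i$. By Witt's theorem $W=\mathrm U(1,m)/(\mathrm{SU}(1,1)\times\mathrm U(m-1))$, and $\mathrm{SU}(1,1)$ acts on $x$ as $\mathrm{SL}(x)$. Since $m\ge2$, already $\mathrm{SU}(1,m)$ is transitive.

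*(C4).* The points of $W$ are spanned by vectors $v=v_1+iv_2$ with $v_1,v_2\in\mathbb R^6$ independent and $\omega(v_1,v_2)=0$. So $\mathrm{Sp}(3,\mathbb R)$ is transitive on $W$. The stabilizer acts on $v^\perp/\mathbb Cv\cong\mathbb C^{2,2}$ and fixes the isotropic line $\mathbb C\bar v$. It induces all dilations of this line, and it induces $\mathrm{Sp}(1,\mathbb R)=\mathrm{SU}(1,1)$ on $\langle v,\bar v\rangle^\perp/\langle v,\bar v\rangle$. Its unipotent radical induces all complex linear maps from the latter space to $\mathbb C\bar v$. Thus its image contains an Iwasawa group of $\mathrm{SU}(2,2)$.

*(C5′), (C6′).* The group $\exp(\mathbb R\zeta_1)G'$ acts on $\mathfrak v$ as $\mathbb R^+\cdot\mathrm{Sp}(\mathfrak v)$. Together with $N_1^\sigma$ it is therefore transitive on $W$. For $0\ne v\in\mathfrak v$, its subgroup fixing $v$ acts on the fibre over $\exp(v)x_0$ through the stabilizer of $\mathbb R^+v$ in $G'$. This stabilizer contains an Iwasawa group.

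*(C5), (C6).* Transitivity on $W$ follows from Witt's theorem and connectedness. Transitivity on a fibre follows from the preceding case. ∎

**3.2 Proposition.** *The listed domains are pairwise CR-inequivalent. The group $\operatorname{Aut}(\mathcal U(W))$ is the following subgroup of $\operatorname{Aut}(\mathcal D)$:*

(i) *the whole group for $W=X$, and $Q_k$ for $W=X_k$;*

(ii) *the stabilizer of $Y$ in $Q_k$ for type B;*

(iii) *the centralizer of $\sigma$ for (C1)–(C6), and the centralizer of $\sigma$ in $Q_1$ for (C5′), (C6′).*

*Proof.* By 2.1 the group in question is the stabilizer of $W$ in $\operatorname{Aut}(\mathcal D)$. Let $\mathfrak h$ be its Lie algebra. Statement (i) holds because $\mathfrak q_k$ is a maximal subalgebra and $X_k\ne X$.

(ii) Since $\zeta_k\in\mathfrak h$, the algebra $\mathfrak h$ is graded. It contains $\mathfrak n_k$, and its part of degree zero is $\mathfrak s_Y\oplus\mathfrak c_k$. Let $\mathfrak w$ be the $B$-orthogonal complement of $\mathfrak s_Y$ in $\mathfrak s_k$. For $j>0$, $\xi\in\mathfrak h\cap\mathfrak g_{-j}$, $\eta\in\mathfrak g_j$ and $w\in\mathfrak w$ we get
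$$B([w,\xi],\eta)=B(w,[\xi,\eta])=0 .$$
Hence $[\mathfrak w,\xi]=0$. As $\mathfrak w$ generates the simple algebra $\mathfrak s_k$, the vector $\xi$ is $\mathfrak s_k$-invariant. But no root of $\mathfrak g_{-1}$ vanishes on $\mathfrak a\cap\mathfrak s_k$, and $\mathfrak g_{-2}$ is a nontrivial irreducible module. So $\xi=0$. Thus $\mathfrak h=\mathfrak s_Y\oplus\mathfrak c_k\oplus\mathfrak n_k$ has unipotent radical $\mathfrak n_k$, and its normalizer lies in $Q_k$.

(iii) For (C1)–(C6), irreducibility of $\mathfrak g^{-\sigma}$ gives $\mathfrak h=\mathfrak g^\sigma$, and this algebra determines $\sigma$.

In the two other cases let $gW=W$ and put $y'=gy$. Then $W\subset gX_1$. For type III this says $y'^\perp\subset y^\perp\cup\Pi$, so $y'=y$. For type IV suppose that there is a line $\ell\subset y'$ not contained in $y$. The isotropic planes through $\ell$ form an $(n-2)$-sphere outside $gX_1$. Exactly one of them meets $y$, and those in $e^\perp$ are nowhere dense. So some of them belong to $W$, a contradiction. In both cases we get $g\in Q_1$. Then $g$ preserves $X_1\cap X^\sigma$, whose members span $\Pi$, respectively $e^\perp$. Hence $g$ commutes with $\sigma$.

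It remains to compare the domains. The unipotent radical of $\mathfrak h$ is zero for $X$ and (C1)–(C6), and for fixed $\mathcal D$ these algebras $\mathfrak h$ are pairwise nonisomorphic. For (C5′) and (C6′) it is $\mathfrak n_1^\sigma$, which is smaller than $\mathfrak n_1$ and has one-dimensional centre, so it is isomorphic to no $\mathfrak n_k$. In all other cases it is $\mathfrak n_k$, whose centre determines $k$. An equivalence then lies in $Q_k$ and induces a homeomorphism between the sets $P_k\setminus\pi_k(W)$. These sets are pairwise nonhomeomorphic. ∎

## 4. Completeness of the list

In this section we determine all open orbits of subgroups of $G$ in $\mathcal R$, by studying how these groups act on $\mathcal D$.

A cohomogeneity one action of a connected closed group on a symmetric space of noncompact type has at most one singular orbit, see [3]. We also need the following known result.

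**4.1 Theorem** ([2], [13])**.** *Let $\mathfrak s$ be $\mathfrak g$, or $\mathfrak s_k$ with $k\ge3$. Let $F$ be a totally geodesic orbit of a cohomogeneity one action on the symmetric space of $\mathfrak s$. Then $F$ is singular and is the fixed point set of an involution $\sigma$ for which $(\mathfrak s,\mathfrak s^\sigma)$ has split rank one. Up to isomorphism these pairs are the following.*

(i) *For $\mathfrak s=\mathfrak g$: the pairs (C1)–(C6), and*
$$(\mathfrak{so}(2,n),\mathfrak{so}(1,n)),\qquad(\mathfrak{su}(2,2m),\mathfrak{sp}(1,m)),\qquad(\mathfrak e_{6(-14)},\mathfrak f_{4(-20)}).$$
*In the last three cases $\sigma$ is antiholomorphic, so that $F$ is a real form of $\mathcal D$.*

(ii) *For $\mathfrak s=\mathfrak s_k$: the pairs $(\mathfrak s_k,\mathfrak s_Y)$ from (B2) and (B3), and $(\mathfrak{sl}(4,\mathbb K),\mathfrak{sp}(2,\mathbb K))$ for $\mathbb K=\mathbb R,\mathbb C$.*

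The orbit is singular because these spaces contain no totally geodesic hypersurfaces. The existence of $\sigma$ is the main result of [2]. Its five exceptions belong to $\mathfrak{so}(3,4)$, $\mathfrak{so}(7,\mathbb C)$ and type $G_2$, and do not occur here. The pairs of split rank one are tabulated in [13]. Each of the involutions (C1)–(C6) commutes with an antiholomorphic isometry of $\mathcal D$, so for them isomorphism means conjugacy in $\operatorname{Aut}(\mathcal D)$.

**4.2 Proposition.** *Let $H\subset G$ be the identity component of a real algebraic group, and let $\mathcal U(W)$ be an open $H$-orbit. After conjugation in $\operatorname{Aut}(\mathcal D)$, one of the following holds.*

(i) *For some $k$ we have $N_k\subset H\subset Q_k$, the Lie algebra $\mathfrak h$ contains $\zeta_k$ or $\mathfrak s_k$, and $W$ is $X_k$ or a domain $\pi_k^{-1}(Y)$ of type B.*

(ii) *$W=X$, and either $H=G$ or the singular $H$-orbit in $\mathcal D$ is one of the real forms in 4.1.*

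(iii) *$W$ is of type C, and the singular $H$-orbit in $\mathcal D$ is the fixed point set $\mathcal D^\sigma$.*

*Proof.* The vector fields in $\mathfrak h$ span a real hyperplane at the points of $\mathcal U(W)$. Hence they span at least a hyperplane at nearby points of $\mathcal D$. So $H$ acts on $\mathcal D$ with cohomogeneity at most one.

Let $\mathfrak q=\mathfrak l\oplus\mathfrak n$ be minimal among the parabolic subalgebras containing $\mathfrak h$, where $\mathfrak q=\mathfrak g$ is allowed. We take it in standard position. Let $I$ be the set of all $k$ for which $\alpha_k$ is not a root of the Levi part $\mathfrak l$. Then $\mathfrak n_k\subset\mathfrak n\subset\mathfrak q\subset\mathfrak q_k$ for $k\in I$.

By minimality and the Borel–Tits theorem [4], the image of $H$ in the Levi quotient is reductive. By Mostow's theorems [11], [12] we may therefore assume that
$$\mathfrak h=(\mathfrak h\cap\mathfrak l)\oplus(\mathfrak h\cap\mathfrak n),\qquad\theta(\mathfrak h\cap\mathfrak l)=\mathfrak h\cap\mathfrak l .$$
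Let $\mathfrak u$ be the orthogonal complement of $\mathfrak h\cap\mathfrak l\cap\mathfrak p$ in $\mathfrak l\cap\mathfrak p$, and let $\mathfrak v$ be that of $\mathfrak h\cap\mathfrak n$ in $\mathfrak n$. Since $T_0\mathcal D\cong(\mathfrak l\cap\mathfrak p)\oplus\mathfrak n$, the slice representation of $H\cap K$ at $0$ is $\mathfrak u\oplus\mathfrak v$. It has the same cohomogeneity as the action. Thus
$$\dim(\mathfrak u\oplus\mathfrak v)\le1,\quad\text{or } H\cap K\text{ is transitive on the unit sphere of }\mathfrak u\oplus\mathfrak v.\tag{4.3}$$
In particular $\mathfrak u=0$ or $\mathfrak v=0$.

We shall repeatedly use the following remark. If $N_k\subset H\subset Q_k$, then $W$ meets the dense orbit $X_k$, and so $W=\pi_k^{-1}(Y)$ for an open $H$-orbit $Y\subset P_k$.

**Case 1: $I=\emptyset$.** The orbit $F=H\cdot0$ is totally geodesic, and $\mathfrak h$ contains the algebra generated by $T_0F=\mathfrak h\cap\mathfrak p$. If $F=\mathcal D$, then $H=G$. Otherwise 4.1 gives $[\mathfrak g^\sigma,\mathfrak g^\sigma]\subset\mathfrak h\subset\mathfrak g^\sigma$. For (C1)–(C6) we obtain (iii) from 3.1.

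For the three real forms $H$ is transitive on $X$, which gives (ii). Indeed, for IV$_n$ the space $X$ consists of the orthonormal 2-frames in $\mathbb R^n$, and $\mathrm{SO}(n)$ is transitive on them. The group $\mathrm{Sp}(1,m)$ is transitive on the nonzero isotropic vectors. For type V we have $X=\mathrm{Spin}(10)/\mathrm{SU}(5)$, on which $\mathrm{Spin}(9)$ is transitive because $\mathrm{SU}(5)$ is transitive on $S^9$.

**Case 2: $I\ne\emptyset$ and $\mathfrak v=0$.** Put $k=\min I$. Then $N_k\subset H\subset Q_k$, and $\mathfrak s_k$ is an ideal of $\mathfrak l$.

Suppose $\zeta_k\notin\mathfrak h$. Since $H\cap K$ fixes $\zeta_k$, (4.3) gives $\dim\mathfrak u=1$. Thus $\mathfrak l\cap\mathfrak p\subset\mathfrak h+\mathbb R\zeta_k$. As $\zeta_k$ is central in $\mathfrak l$, taking brackets gives $\mathfrak s_k\subset\mathfrak h$.

To prove (i) it remains to identify $Y$, and we may assume $k\ge2$. The symmetric space of $\mathfrak s_k$ is a $Q_k$-equivariant quotient of $\mathcal D$. So the image $H'$ of $H$ in its isometry group, which is closed, acts with cohomogeneity at most one. Being $\theta$-stable, $H'$ has a totally geodesic orbit $F$ and contains the transvections of $F$.

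The group $H'$ is transitive on $P_k$ if $F$ is the whole space, if $k=2$ and $F$ is a point, or if $F$ belongs to $\mathfrak{sp}(2,\mathbb K)$. In every other case $F$ is the symmetric subspace belonging to $\mathfrak s_{Y'}$ for some $Y'$ from (B1)–(B3). For $k\ge3$ this is 4.1. For $k=2$ it holds because the symmetric space is real hyperbolic.

Realize the symmetric space as the projectivization of the positive cone whose extreme rays form $P_k$. Each geodesic ray normal to $F$ then converges to a point of $Y'$. This is evident for $k=2$. For $k\ge3$ a unit normal vector is, up to a factor and the action of $S_{Y'}$, a matrix
$$\begin{pmatrix}0&c\\ \bar c&0\end{pmatrix}\oplus0,\qquad|c|=1.$$
Here $c\perp\mathbb K'$ in (B3), and in (B2) the first coordinate axis is the removed point. The limit is the eigenline $(1,\bar c,0,\dots)$ of the largest eigenvalue, and it lies in $Y'$.

We thus have an $S_{Y'}$-equivariant map from the unit normal bundle of $F$ onto $Y'$. Since $H'\subset S_{Y'}$ is transitive on this bundle, it is transitive on the dense set $Y'$, and $Y=Y'$. If $k=2$ and $F$ is a hypersurface, the same argument applies to each side of $F$ and each component of $S^a\setminus S^{a-1}$. This proves (i).

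**Case 3: $\mathfrak v\ne0$.** Now $\mathfrak u=0$. So $\mathfrak h$ contains the ideal $\mathfrak l'$ of $\mathfrak l$ generated by $\mathfrak l\cap\mathfrak p$, and in particular $\mathfrak a$ and all root spaces of $\mathfrak l$. The space $\mathfrak v$ is an $\mathfrak l'$-module, hence the sum of the spaces $\mathfrak v^\alpha=\mathfrak v\cap\mathfrak g^\alpha$.

For $k\in I$ let $\mathfrak n^{(k)}$ be the sum of the root spaces whose roots have coefficient 1 at $\alpha_k$ and coefficient 0 at the other $\alpha_i$, $i\in I$. These are irreducible $\mathfrak l$-modules, and their sum is the orthogonal complement of $[\mathfrak n,\mathfrak n]$ in $\mathfrak n$. A proper subalgebra of $\mathfrak n$ cannot map onto $\mathfrak n/[\mathfrak n,\mathfrak n]$. So $\mathfrak v$ meets some $\mathfrak n^{(k)}$, and (4.3) gives $\mathfrak v\subset\mathfrak n^{(k)}$.

Since $\mathfrak l'$ is a direct summand of $\mathfrak l$, the $\mathfrak l'$-module $\mathfrak n^{(k)}$ is isotypic. Therefore $\mathfrak v^\alpha\ne0$ for every root $\alpha$ of $\mathfrak n^{(k)}$. We claim that any two distinct roots $\alpha,\beta$ of $\mathfrak n^{(k)}$ satisfy
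$$|\alpha|=|\beta|\qquad\text{and}\qquad0<\dim\mathfrak v^\beta\le\dim\mathfrak g^{\beta-\alpha}.\tag{4.4}$$
Indeed, for a unit vector $v\in\mathfrak v^\alpha$ we have $|[v,\theta v]|=|\alpha|$. The left side is $K$-invariant, hence constant on the unit sphere of $\mathfrak v$. Furthermore $\mathfrak v^\beta$ is tangent to this sphere at $v$, so $\mathfrak v^\beta\subset[\mathfrak k,v]$. Comparing $\mathfrak g^\beta$-components gives $\mathfrak v^\beta\subset[\mathfrak g^{\beta-\alpha},v]$.

There are four possibilities.

*(a) $k>m:=\min I$.* Then $\mathfrak s_m\oplus\mathfrak n_m\subset\mathfrak h\subset\mathfrak q_m$. So $W=X_m$, and (i) holds.

*(b) $k=\min I$, and $I$ has a next element $m$.* The roots of $\mathfrak n^{(k)}$ are the $\varepsilon_i-\varepsilon_j$ with $i\le k<j\le m$. Thus $\mathfrak n^{(k)}\subset\mathfrak s_m$ and $N_m\subset H\subset Q_m$.

If $m=2$, write $P_2=\mathbb R^a\cup\{\infty\}$ with $\mathbb R^a=\mathfrak g^{\alpha_1}$. Then $H$ acts by the translations along $\mathfrak v^\perp$, all dilations, and rotations preserving $\mathfrak v$. By (4.3) its open orbits are the components of $\mathbb R^a\setminus\mathfrak v^\perp$. This is (B1).

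Let $m\ge3$. By (4.4) any two roots of $\mathfrak n^{(k)}$ differ by a root, so $k=1$ or $k=m-1$. Then $\mathfrak n^{(k)}\cong\mathbb K^{m-1}$ is irreducible under $\mathfrak{sl}(m-1,\mathbb K)\subset\mathfrak l'$, and $\mathfrak v=\mathfrak n^{(k)}$. So $H$ fixes a hyperplane of $P_m$ and a point outside it, and the induced group contains $\mathbb R^+\cdot\mathrm{SL}(m-1,\mathbb K)$. This is (B2). In both cases (i) holds with $m$ in place of $k$.

*(c) $I=\{k\}$ with $k<r$.* The roots of $\mathfrak n^{(k)}$ are the $\varepsilon_i\pm\varepsilon_j$ with $i\le k<j$ and, if $b>0$, the $\varepsilon_i$ with $i\le k$. Equality of lengths gives $b=0$. Next $k=1$, since otherwise $\varepsilon_{k-1}+\varepsilon_{k+1}$ and $\varepsilon_k-\varepsilon_{k+1}$ would have to differ by a root. Applying (4.4) to $\varepsilon_1\pm\varepsilon_2$ gives $\dim\mathfrak v^{\alpha_1}=1$.

If $r=2$, then $\mathcal D$ is of type IV and $\mathfrak v=\mathbb R^2\otimes e$ for some $e\in\mathbb R^{n-2}$. If $r\ge3$, the space $\mathfrak g^{\varepsilon_1-\varepsilon_2}\oplus\mathfrak g^{\varepsilon_1-\varepsilon_3}\cong\mathbb K^2$ is irreducible under the algebra generated by $\mathfrak g^{\pm\alpha_2}$, so it lies in $\mathfrak v$. Hence $a=1$, the type is III, and $\mathfrak v=\mathbb R^{2n-2}$. In both cases $H\cap N_1=N_1^\sigma$, and $H$ acts linearly on $X_1/N_1^\sigma\cong\mathfrak v$ with open orbit $\mathfrak v\setminus\{0\}$. So $W$ is (C6′) or (C5′).

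*(d) $I=\{r\}$.* If $b=0$, the roots $2\varepsilon_r$ and $\varepsilon_{r-1}+\varepsilon_r$ contradict (4.4). So $b>0$, the roots are the $\varepsilon_i$, and $\dim\mathfrak v^{\varepsilon_r}\le a$. This excludes type V, where $a=6$ and $\mathfrak g^{\varepsilon_2}\cong\mathbb C^4$ is an irreducible real module for $\mathfrak{so}(6)\subset\mathfrak s_2$.

For types I and II write the underlying space as $L\oplus L_0\oplus L^*$. Here $L$ is the maximal isotropic subspace fixed by $Q_r$, $L^*$ is dual to it, and $L_0$ is anisotropic. Then $\mathfrak n^{(r)}=\operatorname{Hom}_{\mathbb K}(L_0,L)$ with $\mathbb K=\mathbb C$ or $\mathbb H$. By the dimension bound, the $\mathfrak{sl}(L)$-submodule $\mathfrak v$ is $\operatorname{Hom}_{\mathbb K}(e\mathbb K,L)$ for some $e\in L_0$. Thus $H$ preserves the line $e\mathbb K$, and $H\cap N_r$ is the unipotent radical of the stabilizer of $L$ in the unitary group of $e^\perp$.

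An isotropic vector $e+u$ with $u\in e^\perp$ has nonzero $L^*$-component, since $L_0$ is anisotropic. The group $\mathrm{SL}(L)\subset H$ is transitive on $L^*\setminus\{0\}$. The group $H\cap N_r$ is transitive on the isotropic vectors $e+u$ with given $L^*$-component: first remove the $L_0$-component of $u$, and then use the centre to adjust the $L$-component. So $W$ is (C1) or (C2).

In (c) and (d) the group $H$ commutes with $\sigma$. The set $\mathcal D^\sigma$ is therefore $H$-invariant, and it has codimension at least 2. So it is the singular orbit, and (iii) holds. ∎

Now let $H\subset G$ be any connected Lie subgroup. Its open orbits in $\mathcal R$ are the components of the set where $\mathfrak h$ spans the tangent space. The Zariski closure of $H$ normalizes $\mathfrak h$. Hence its identity component $\bar H$ preserves each of these components, and 4.2 applies to $\bar H$. With 2.1 and 3.2 we obtain:

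**4.5 Corollary.** *Every homogeneous domain in $\mathcal R$ is equivalent under $\operatorname{Aut}(\mathcal D)$ to exactly one listed domain.*

## 5. Coverings and quotients

In this section we pass from domains in $\mathcal R$ to arbitrary homogeneous CR-manifolds. The main step is to find the automorphisms that commute with a transitive group.

For a listed domain $\mathcal U=\mathcal U(W)$ define $Z\subset\operatorname{Aut}(\mathcal U)$ as follows. For $W=X_1$ put $Z=\exp V_1\cong\mathbb R$. For type C let $Z$ consist of all elements of $\operatorname{Aut}(\mathcal D)$ fixing $\mathcal D^\sigma$ pointwise. In all other cases let $Z$ be trivial.

For type C the group $Z$ commutes with the transvections of $\mathcal D^\sigma$. By Schur's lemma it acts by complex scalars on a normal space, and this action is faithful. For (C1)–(C3) the centre of $\mathfrak g^\sigma$ then gives $Z\cong\mathrm U(1)$. In the other cases $\mathfrak g^\sigma$ is generated by transvections and $\mathfrak g^{-\sigma}$ is absolutely irreducible, so $Z=\{1,\sigma\}$. By 3.2, $Z$ is always normal in $\operatorname{Aut}(\mathcal U)$.

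**5.1 Lemma.** *The group $Z$ acts freely and properly on $\mathcal U$ and commutes with some connected transitive subgroup of $\operatorname{Aut}(\mathcal U)$. Conversely, every $g\in\operatorname{Aut}(\mathcal U)$ commuting with a connected transitive Lie subgroup $H$ belongs to $Z$.*

*Proof.* As transitive group take $G'N_1$ for $W=X_1$, and $\operatorname{Aut}(\mathcal U)^0$ otherwise. Commuting with a transitive group forces the action of $Z$ to be free. It is proper because $Z$ is compact or acts on $X_1\cong N_1$ by translations.

For the converse, $g$ also commutes with $\bar H$. So we may assume that $H$ is as in 4.2.

In case 4.2.(i) the element $g$ centralizes $\mathfrak n_k$ and hence lies in $Q_k$. Write $g=lu$, where $l$ fixes $\zeta_k$ and $u\in N_k$. Then $l$ acts trivially on $\mathfrak g_1$ and $\mathfrak g_2$, and by duality on $\mathfrak g_{-1}$ and $\mathfrak g_{-2}$. These spaces generate $\mathfrak g$, so $l=1$. Thus $g=\exp v$ with $v\in V_k$ and $[\mathfrak h,v]=0$. Since $\mathfrak h$ contains $\zeta_k$ or $\mathfrak s_k$, either $v=0$ or $k=1$. In the latter case $W=X_1$ and $g\in Z$.

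In the cases 4.2.(ii) and (iii) let $F$ be the singular orbit, or $F=\mathcal D$ if $H=G$. Then $g$ preserves $F$ and has constant displacement on it. As $F$ is a symmetric space of noncompact type, $g$ fixes $F$ pointwise. In case (ii) this gives $g=1$, because $g$ is holomorphic. In case (iii) it gives $g\in Z$. ∎

Let $\mu:\tilde{\mathcal U}\to\mathcal U$ be the universal covering. Let $\Delta\subset\operatorname{Aut}(\tilde{\mathcal U})$ be the group of all lifts of elements of $Z$, so that $\Delta/\pi_1(\mathcal U)=Z$.

**5.2 Lemma.** *The group $\Delta$ is trivial except in the following cases.*

| $W$ | $\pi_1(\mathcal U)$ | $\Delta$ |
|---|---|---|
| $X_1$ | $0$ | $\mathbb R$ |
| $X_2$ with $a=1$; (B1) with $j=a-2$; (B2) with $a=1$, $k=3$ | $\mathbb Z$ | $\mathbb Z$ |
| $X$ and $X_k$, $k\ge3$, with $a=1$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| (C1), (C2), (C3) | $0$ | $\mathrm U(1)$ |
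| (C4), (C5′) | $0$ | $\mathbb Z_2$ |
| (C5) | $\mathbb Z\cdot(1,1)$ | $\mathbb Z_2\times\mathbb Z$ |
| (C6) with $n\ge4$; (C6′) | $2\mathbb Z$ | $\mathbb Z$ |
| (C6) with $n=3$ | $\{(i,j):i+j\text{ even}\}$ | $\mathbb Z^2$ |

*Proof.* The fibres of $\Xi$ and $\pi_k$ are contractible. For $a=1$ we have $X=\mathbb P_{2r-1}(\mathbb R)$. For $a\ge2$ the space $X$ is simply connected, because the complement of the cell $X_1$ has codimension $a$.

In (B1) and (B2) the set $Y$ has the homotopy type of a point or a sphere. In (B3) it is simply connected: it retracts onto a conic if $\mathbb K=\mathbb C$, and otherwise its complement has codimension at least 4. This settles types A and B.

For (C1)–(C3), pass to maximal compact subgroups in the homogeneous spaces found in 3.1. This shows that $W$ has the homotopy type of a sphere of dimension at least 3. For (C4) the set $X^\sigma$ has codimension 4.

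In the remaining cases $\Delta=\pi_1(W/\sigma)$. For (C5′) and (C6′) the quotient $W/\sigma$ has the homotopy type of $\mathbb P(\mathfrak v)$. For (C5), $W$ retracts onto $(S^{2n-3}\times S^1)/\{\pm1\}$, and $W/\sigma$ onto $\mathbb P_{2n-3}(\mathbb R)\times\mathbb P_1(\mathbb R)$.

For (C6), regard the isotropic planes as graphs of linear isometries $\phi:\mathbb C\to\mathbb R^n$, with $e$ the last unit vector. Then $W=\{\phi:\phi^*e\ne0\}$. This set retracts $\sigma$-equivariantly onto the set of all $\phi$ with $e\in\phi(\mathbb C)$. Writing $\phi(u)=e$ and $\phi(iu)=s$ identifies the latter with $S^1\times S^{n-2}$, and $\sigma$ becomes $(u,s)\mapsto(-u,-s)$. For $n=3$ we take as basis of $\Delta$ the two paths that turn $u$ by $\pi$ and $s$ by $\pm\pi$. ∎

**5.3 Theorem.** *The homogeneous CR-manifolds locally CR-equivalent to $\mathcal R$ are precisely the quotients $\tilde{\mathcal U}/\Gamma$, where $\mathcal U$ is a listed domain and $\Gamma$ is a discrete subgroup of $\Delta$. Different pairs $(\mathcal U,\Gamma)$ give inequivalent manifolds, with exactly two exceptions:*

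(i) *For $W=X_1$ all nontrivial $\Gamma\subset\mathbb R$ give the same manifold.*

(ii) *For (C6) with $n=3$, subgroups of $\mathbb Z^2$ that differ by the exchange of the two factors give the same manifold.*

*The group $\operatorname{Aut}(\tilde{\mathcal U})$ consists of all lifts of elements of the group $\operatorname{Aut}(\mathcal U)$ given in 3.2. Furthermore $\operatorname{Aut}(\tilde{\mathcal U}/\Gamma)=N(\Gamma)/\Gamma$, where $N(\Gamma)$ is the normalizer of $\Gamma$ in $\operatorname{Aut}(\tilde{\mathcal U})$. Outside the cases (i) and (ii) this normalizer is the whole group.*

*Proof.* By 5.1, $\Delta$ acts freely and properly on $\tilde{\mathcal U}$ and preserves the lifted vector fields of a transitive group. So every $\tilde{\mathcal U}/\Gamma$ is a homogeneous CR-manifold.

Conversely, let $M=\tilde M/\Gamma$ be homogeneous and locally equivalent to $\mathcal R$. We begin as in [6, Proposition 6.4]. By 2.1, a local equivalence continues to a local CR-isomorphism $\delta:\tilde M\to\mathcal R$. This map is equivariant for a homomorphism $\rho:\operatorname{Aut}(\tilde M)\to\operatorname{Aut}(\mathcal D)$.

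The universal covering of a connected transitive group on $M$ acts transitively on $\tilde M$ and commutes with $\Gamma$. Let $H$ be its image under $\rho$. Then $\mathcal U=\delta(\tilde M)$ is an open $H$-orbit, and $\delta$ is a covering of $\mathcal U$. By 4.5 we may assume that $\mathcal U$ is listed and that $\tilde M=\tilde{\mathcal U}$. Since $\rho(\Gamma)$ commutes with $H$, Lemma 5.1 gives $\Gamma\subset\Delta$. As a group of deck transformations, $\Gamma$ is discrete.

Again by 2.1, every equivalence between the universal coverings of two listed domains covers an equivalence between the domains. This describes $\operatorname{Aut}(\tilde{\mathcal U})$ and $\operatorname{Aut}(M)$. It also shows that $M$ determines $\mathcal U$, and determines $\Gamma$ exactly up to conjugacy in $\operatorname{Aut}(\tilde{\mathcal U})$.

If $\Delta$ is cyclic or $\mathrm U(1)$, every discrete subgroup is characteristic. For (C5) the group $\operatorname{Aut}(\mathcal U)$ is connected, so conjugation is trivial on the discrete abelian group $\Delta$. For $X_1$ it acts on $\mathbb R$ by all positive dilations. For (C6) with $n=3$ the group $\operatorname{Aut}(\mathcal U)$ has two components. The second one reverses the circle of the variable $s$ in 5.2 and so exchanges the two basis elements. ∎

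## 6. Global CR-functions

We now determine which points of the manifolds in Theorem 5.3 can be separated by CR-functions.

In the cases (C6) and (C6′) we take $\mathcal D\subset\mathbb C^n$ to be the Lie ball, with $\sigma$ the reflection $z_n\mapsto-z_n$. As $\sigma$ has no fixed point in $\mathcal U$, the function $z_n$ has no zero there. Let $\Lambda\subset\pi_1(\mathcal U)$ be the kernel of its winding number. In all other cases put $\Lambda=\pi_1(\mathcal U)$.

In the notation of 5.2, the centre of the fibre over $\phi$ is a fixed multiple of $\phi(1)+i\phi(i)$. So the winding number of $z_n$ is, up to sign, that of $\phi^*e$. The map $\phi\mapsto\phi^*e$ vanishes transversally along $X^\sigma$. It follows that $\Lambda=0$ for (C6′), and for (C6) with $n\ge4$. For (C6) with $n=3$ the group $\Lambda=\mathbb Z\cdot(1,-1)$ is generated by the circle of the variable $s$.

Since $\Delta$ is abelian, $\Lambda$ acts on every $\tilde{\mathcal U}/\Gamma$.

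**6.1 Theorem.** *Let $M=\tilde{\mathcal U}/\Gamma$ be as in 5.3. The maximal subsets of $M$ on which all continuous CR-functions are constant are the $\Lambda$-orbits. In particular they have $[\Lambda:\Lambda\cap\Gamma]$ elements, and CR-functions separate the points of $M$ if and only if $\Lambda\subset\Gamma$.*

*Proof.* We first show that every continuous CR-function $f$ on $\tilde{\mathcal U}$ is $\Lambda$-invariant. We may assume $\Lambda\ne0$.

For types A and B there is a real-analytic CR-map $\iota:\mathcal T\to\mathcal U$ that is surjective on fundamental groups.

- For $X_2$ with $a=1$, and for (B1) with $j=a-2$, the fundamental group is generated by a round circle in $P_2$. The corresponding rays of $\partial\Omega_2$ form a light cone in a 3-dimensional subspace of $V_2$. The slice $w=0$, $t=0$ of (2.2) then gives $\iota$.
- For $a=1$ the inclusions $X_2\subset X_k\subset X$ are surjective on fundamental groups, so the same $\iota$ serves for $X_k$ and $X$.
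- For (B2) with $a=1$, $k=3$, use (2.2) and the complexification of the linear map
$$\mathbb R^2\times\mathbb R\ni(x,s)\longmapsto\begin{pmatrix}s\mathbb 1_2&x\\x'&s\end{pmatrix},$$
where the prime denotes transposition. On the cone $|x|=s>0$ this matrix is positive semidefinite of rank 2. Its kernel $(-x/s,1)$ runs once around the origin of the affine plane.

By [6, Proposition 5.2], every continuous CR-function on the universal covering of $\mathcal T$ is the pull-back of a function on $\mathcal T$. The pull-back of $f$ under a lift $\tilde\iota$ of $\iota$ is CR, by Baouendi–Treves approximation. Hence $f(\gamma p)=f(p)$ for all $\gamma\in\Lambda$ and all $p$ in the image of $\tilde\iota$. Applying this to the translates of $f$ under a connected transitive group gives the identity for all $p$.

The remaining cases are (C5), and (C6) with $n=3$. For (C5) write $\mathbb R^{2n}=\mathbb C^{n-1}\oplus\mathbb C$ with $\Pi=\mathbb C$, and realize $\mathcal D$ by symmetric matrices. Consider the circle group
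$$z\mapsto d_tzd_t,\qquad d_t=\operatorname{diag}(e^{\pi it},\dots,e^{\pi it},e^{-\pi it}),\quad t\in\mathbb R/\mathbb Z .$$
For (C6) consider the circle group of real rotations in the variables $z_1,z_2$. In both cases the orbits of the circle generate $\Lambda$, by the description in 5.2. The circle fixes the normal space of $\mathcal D^\sigma$ at $0$ pointwise. The geodesics tangent to this space meet every orbit of $\operatorname{Aut}(\mathcal U)^0$ in $\mathcal D$. So the invariance of $f$ follows from Lemma 6.2 below.

It remains to separate the points of $\tilde{\mathcal U}/\Lambda\Gamma$. If $\Lambda=\pi_1(\mathcal U)$, this manifold is $\mathcal U/\Gamma'$ for a discrete subgroup $\Gamma'\subset Z$. A finite $\Gamma'$ acts linearly, and its orbits are separated by invariant polynomials. An infinite $\Gamma'$ occurs only for $W=X_1$. In the coordinates (2.2) it is generated by a translation $z\mapsto z+ic$, and the functions $e^{2\pi z/c},w,t$ separate its orbits.

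For (C6) and (C6′) we have
$$\tilde{\mathcal U}/\Lambda=\{(z,\lambda)\in\mathcal U\times\mathbb C:e^\lambda=z_n\},$$
and $\Delta/\Lambda$ is generated by $(z,\lambda)\mapsto(\sigma z,\lambda+\pi i)$. The orbits of its subgroup of index $m$ are separated by $z_1,\dots,z_{n-1},e^{2\lambda/m}$. For the trivial subgroup use $z_1,\dots,z_{n-1},\lambda$. ∎

The next lemma adapts the continuation argument of [6, Proposition 5.2] to groups that are not transitive on $\mathcal D$.

**6.2 Lemma.** *Let $\tilde H$ be the universal covering group of $H=\operatorname{Aut}(\mathcal U)^0$. Let $(g_t)$ be a one-parameter subgroup of $\tilde H$ such that $g_1$ acts trivially on $\mathcal D$. Assume that every $H$-orbit in $\mathcal D$ contains a point fixed by all $g_t$. Then $f\circ g_1=f$ for every continuous CR-function $f$ on $\tilde{\mathcal U}$.*

*Proof.* Let $p\in\mathcal U$, and let $s$ be a section of $\mu$ over a neighbourhood $V$ of $p$. By Lewy's extension theorem there is a ball $O$ about $p$, with $O\cap\partial\mathcal D\subset V$, such that every continuous CR-function on $V$ extends holomorphically to the convex set $O\cap\mathcal D$, continuously up to $O\cap\partial\mathcal D$. For $g\in\tilde H$ let $f_g$ be the extension of $f\circ g\circ s$.

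Choose a smaller concentric ball $O'$. For all $g$, and all $h$ in a fixed neighbourhood of the identity, we have
$$f_{gh}=f_g\circ h\qquad\text{on }O'\cap\mathcal D,$$
since both sides have the same values on $O'\cap\partial\mathcal D$.

Fix $q\in O'\cap\mathcal D$. After conjugation in $\tilde H$, which does not change the central element $g_1$, all $g_t$ fix $q$. Applying the last identity in small steps gives $f_{g_t}=f_{\rm id}\circ g_t$ as germs at $q$, for all $t$. Hence $f_{g_1}=f_{\rm id}$ on $O\cap\mathcal D$, and so $f(g_1s(p))=f(s(p))$. Every point of $\tilde{\mathcal U}$ is of the form $s(p)$. ∎

## 7. Some final remarks

**Dimension 5.** For IV$_3$ we have $\mathfrak g\cong\mathfrak{sp}(2,\mathbb R)$ and $X=\mathbb P_3(\mathbb R)$. Take homogeneous coordinates in which the symplectic form is $dx_1\wedge dy_1+dx_2\wedge dy_2$. The six listed domains are then the following.

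| type | $W$ | $\dim\operatorname{Aut}(\mathcal U)$ | $\Delta$ | $\Lambda$ |
|---|---|---|---|---|
| $X$ | $\mathbb P_3(\mathbb R)$ | 10 | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $X_2$ | $(x_1,x_2)\ne0$ | 7 | $\mathbb Z$ | $\mathbb Z$ |
| $X_1$ | $x_1\ne0$ | 7 | $\mathbb R$ | $0$ |
| (B1) | $x_1x_2>0$ | 5 | $0$ | $0$ |
| (C6) | $(x_1,y_1)\ne0$, $(x_2,y_2)\ne0$ | 6 | $\mathbb Z^2$ | $\mathbb Z\cdot(1,-1)$ |
| (C6′) | $x_1\ne0$, $(x_2,y_2)\ne0$ | 5 | $\mathbb Z$ | $0$ |

The second row is $\mathcal T$. The domains in rows 1, 2, 3 and 5 appear in [6]. The fourth is the tube over half of the light cone, whose base is mentioned in [7]. By Case 1 of 4.2, the open $\mathrm{SL}(2,\mathbb C)$-orbit in [6, Example 6.7] is all of $\mathcal R$.

In the last two rows $\log z_3$ is a CR-function on $\tilde{\mathcal U}$ that does not descend to $\mathcal U$. So the hypothesis of transitivity on $\mathcal D$ in [6, Proposition 6.5] cannot be dropped.

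By [7, Theorems I and II], a homogeneous 2-nondegenerate CR-manifold of dimension 5 that is not locally equivalent to $\mathcal T$ is globally equivalent to exactly one of the tubes over the surfaces (2a)–(3) listed there. Together with Theorem 5.3 this gives:

**7.1 Corollary.** *The homogeneous 2-nondegenerate CR-manifolds of dimension 5 are, up to global CR-equivalence, these tubes and the quotients $\tilde{\mathcal U}/\Gamma$, with $\mathcal U$ one of the six domains above and $\Gamma\subset\Delta$ discrete. The only repetitions are those in 5.3.(i) and (ii).*

**Higher codimension.** The bound on the cohomogeneity in Section 4 uses that $\mathcal R$ is a hypersurface, and we make no claim about the boundary orbits of higher codimension. There the problem is of a different size. Let $V$ be the space of real symmetric $n\times n$-matrices. Every open orbit $\Omega\subset\mathbb R^n$ of a connected linear group gives a homogeneous domain $\{xx':x\in\Omega\}+iV$ in the tube over the positive semidefinite matrices of rank one. A list for that model would thus have to account for all real prehomogeneous vector spaces.
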